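\documentclass[11pt, reqno]{amsart}

\usepackage[left=3.5cm, right=3.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{{\rm Vol}}

\title[A short proof of the Colbois--Gittins bound]{A short proof of the Colbois--Gittins upper bound for Steklov eigenvalues of submanifolds in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35P15, 58C40}
\keywords{Steklov problem, submanifold, intersection index, injectivity radius}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the upper bound of Colbois and Gittins for the Steklov eigenvalues of a compact, $n$-dimensional submanifold $M$ of Euclidean space with boundary $\Sigma$. The bound involves the intersection indices of $M$ and $\Sigma$, the volume and injectivity radius of $\Sigma$, and constants that depend only on $n$. In place of Croke's theorem on the volume of balls, we use a quadratic inequality between the volumes of two concentric balls. The intersection index is handled with one Gaussian random matrix.
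\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a smooth, compact Riemannian manifold of dimension $n \geq 2$ with non-empty boundary $\Sigma$ and outward unit normal $\nu$. The Steklov problem on $M$ is
\begin{equation*}
\Delta u = 0 \mbox{ in } M, \qquad \partial_\nu u = \sigma u \mbox{ on } \Sigma.
\end{equation*}
We list its eigenvalues with multiplicity as $0 = \sigma_0(M) \leq \sigma_1(M) \leq \cdots$. For large $k$, the eigenvalue $\sigma_k(M)$ is asymptotic to a dimensional constant times $(k/\vert \Sigma \vert)^{1/(n-1)}$; see the survey \cite{CGGS}.

One would like upper bounds that have this growth in $k$ and require little information about the geometry. For Euclidean domains, Provenzano and Stubbe \cite{PS} obtained the correct growth with constants involving the curvature of the boundary. The bounds of Colbois, El Soufi and Girouard \cite{CEG} do not involve the curvature of the boundary, but they grow like $k^{2/n}$. For submanifolds of $\R^m$, Colbois and Gittins \cite{CG} obtained the correct growth with no curvature assumption, by means of the following invariant from \cite{CDES}.

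\begin{defi}
Let $N$ be a compact, $q$-dimensional submanifold of $\R^m$, with or without boundary. Its intersection index $i(N)$ is the supremum of $\#(\Pi \cap N)$ over the affine $(m-q)$-planes $\Pi$ transverse to $N$.
\end{defi}

The goal of this article is to give a simpler proof of their main result, Theorem 1.3 of \cite{CG}.

\begin{thm}\label{thm:main}
For each $n \geq 2$, there are constants $A(n), B(n) > 0$, depending only on $n$, with the following property. If $M$ is a smooth, compact, $n$-dimensional submanifold of $\R^m$ whose boundary $\Sigma$ has injectivity radius $r_0$, then for all $k \geq 1$,
\begin{equation}\label{eq:main}
\sigma_k(M) \leq A(n) \frac{i(M)}{r_0} + B(n) \, i(M) \left(\frac{i(\Sigma) k}{\vert \Sigma \vert}\right)^{1/(n-1)}.
\end{equation}
\end{thm}

When $m=n$, the planes in the definition of $i(M)$ are points, so $i(M)=1$ and we recover Corollary 1.5 of \cite{CG}.

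As in \cite{CG}, we use test functions supported in disjoint Euclidean balls. The difficulty lies in two volume estimates for such balls, which \cite{CG} quotes from the literature and which we prove here from textbook facts.

The deeper of the two is the lower bound $V(r) \geq c(n) r^{n-1}$, where $V(r)$ is the volume of the part of $\Sigma$ within distance $r$ of one of its points. It is due to Croke \cite[Proposition 14]{Croke}. He combines the Berger--Kazdan inequality \cite{BK} with Santal\'o's formula to obtain an isoperimetric inequality, which he then integrates in the radius. Li \cite{Li} recently found the sharp constant by a different method, without Jacobi fields. He averages a family of singular weights along the chords of a ball, compares with the hemisphere, and removes the weights by an integral transform.

We give up good constants and prove instead that
\begin{equation}\label{eq:idea}
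V(2r)^2 \geq c(n) \, r^{n-1} \, V(r), \qquad 0 < r \leq r_0.
\end{equation}
Since the left-hand side is quadratic in $V$, the lower bound follows by taking the infimum of $V(r)/r^{n-1}$. The proof of \eqref{eq:idea} needs no integral over chords or boundaries, no isoperimetric inequality and no model space. Kazdan's integral inequality is replaced by Fubini's theorem and Jensen's inequality.

The other estimate is an upper bound for volume in terms of the intersection index, which goes back to Colbois, Dryden and El Soufi \cite{CDES}. We keep their idea of averaging over linear maps, but take the maps to be Gaussian, as is common in integral geometry (see, for example, \cite{EK}). No integral over a Grassmannian has to be evaluated, and the constant is visibly independent of $m$.

\begin{rem}
Formula \eqref{eq:jacobi} below, and the use of Minkowski's determinant inequality on it, come from the work of Berger and Kazdan \cite{BK}, \cite[Appendices D and E]{Besse}. Lemma \ref{lem:geodesic} is a weak form of their inequality. Averaging such an inequality over the unit tangent bundle is the method of Berger \cite{Berger} and Croke \cite{Croke84}. Passing from a non-linear inequality between two scales to a volume bound is also a known device; see \cite{Carron}, where the starting point is a Faber--Krahn inequality. Our contribution is the short proof of Lemma \ref{lem:geodesic} and its use through \eqref{eq:idea}.
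\end{rem}

\subsection*{Organisation of the paper}
Section \ref{s:2} collects the standard facts that we use. In Section \ref{s:3}, we state the two volume estimates, deduce Theorem \ref{thm:main} from them, and then prove them.

\section{Some standard facts about eigenvalues and geodesics}\label{s:2}

Throughout, $B(x,r)$ is an open Euclidean ball in $\R^m$ and $\omega_q$ is the volume of the unit ball of $\R^q$.

By the min-max principle, $\sigma_k(M)$ is the minimum, over $(k+1)$-dimensional subspaces of $H^1(M)$, of the largest value of
\begin{equation*}
R_M(u) = \frac{\int_M \vert \nabla u \vert^2 \, d\V_M}{\int_\Sigma u^2 \, d\V_\Sigma}.
\end{equation*}
In particular, if $u_0, \dots, u_k$ are Lipschitz functions with non-zero boundary values and the sets $\{u_j \neq 0\}$ are pairwise disjoint, then
\begin{equation}\label{eq:minmax}
\sigma_k(M) \leq \max_j R_M(u_j).
\end{equation}

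Now let $\Sigma$ be a closed Riemannian manifold of dimension $q \geq 1$ with injectivity radius $r_0$; see \cite{Chavel} for what follows. For a unit vector $v$, let $\gamma_v$ be the geodesic with initial velocity $v$, and set $\phi_s v = \gamma_v'(s)$. The Liouville measure $dv$ on the unit tangent bundle is locally the product of $d\V_\Sigma$ and the standard measure on $\Sp^{q-1}$ (counting measure if $q=1$). By Liouville's theorem, it is invariant under $\phi_s$.

In a parallel orthonormal frame along $\gamma_v$, the Jacobi equation is $Y'' + KY = 0$, where $K(t)$ is a symmetric $q \times q$ matrix. Let $A_v$ be the matrix solution with $A_v(0) = 0$ and $A_v'(0) = I$, and set
\begin{equation*}
D(v,t) = \det A_v(t).
\end{equation*}
The matrix $A_v(t)/t$ represents the differential of the exponential map at $tv$. Hence $D(v,t) > 0$ for $0 < t < r_0$, and in this range the volume element in geodesic polar coordinates $(t,v)$ has density $D(v,t)/t$.

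Finally, for a continuous family $P(\tau)$ of positive definite $q \times q$ matrices and $s<t$, Minkowski's determinant inequality states that
\begin{equation}\label{eq:minkowski}
\left(\det \int_s^t P \, d\tau\right)^{1/q} \geq \int_s^t (\det P)^{1/q} \, d\tau.
\end{equation}
(Reduce by a congruence to $\int_s^t P \, d\tau = I$, and use $(\det P)^{1/q} \leq \frac{1}{q} \operatorname{tr} P$.)

\section{Volume estimates and the upper bound}\label{s:3}

The two volume estimates are as follows. In both, $q \geq 1$.

\begin{prop}\label{prop:upper}
There is a constant $a_q>0$, depending only on $q$, such that every smooth, compact, $q$-dimensional submanifold $N$ of $\R^m$, with or without boundary, satisfies
\begin{equation*}
\vert N \cap B(x,r) \vert \leq a_q \, i(N) \, r^q, \qquad x \in \R^m, \ r>0.
\end{equation*}
\end{prop}

\begin{prop}\label{prop:lower}
Set $b_q = \frac{1}{2}\vert \Sp^{q-1} \vert (2\pi^2)^{-q}$. Every smooth, closed, $q$-dimensional submanifold $\Sigma$ of $\R^m$ with injectivity radius $r_0$ satisfies
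\begin{equation*}
\vert \Sigma \cap B(x,r) \vert \geq b_q \, r^q, \qquad x \in \Sigma, \ 0 < r \leq r_0.
\end{equation*}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}
A single choice of radius covers all values of $k$.

\begin{proof}
Both indices are positive by Proposition \ref{prop:upper}, and we may assume that they are finite. Define $r$ by
\begin{equation*}
\frac{1}{r} = \frac{1}{r_0} + 4\left(\frac{2 a_{n-1} \, i(\Sigma) k}{\vert \Sigma \vert}\right)^{1/(n-1)}.
\end{equation*}
Then $r \leq r_0$ and, by Proposition \ref{prop:upper}, any $k$ balls of radius $4r$ cover at most half of the volume of $\Sigma$. So we can choose $x_0, \dots, x_k \in \Sigma$, one after another, at mutual Euclidean distances at least $4r$.

The balls $B(x_j,2r)$ are disjoint. The function
\begin{equation*}
u_j(y) = \max\{2r - \vert y - x_j \vert, 0\}
\end{equation*}
is $1$-Lipschitz, vanishes outside $B(x_j,2r)$, and is at least $r$ on $B(x_j,r)$. By the two propositions,
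\begin{equation*}
R_M(u_j) \leq \frac{\vert M \cap B(x_j,2r) \vert}{r^2 \, \vert \Sigma \cap B(x_j,r) \vert} \leq \frac{2^n a_n}{b_{n-1}} \cdot \frac{i(M)}{r}.
\end{equation*}
Now \eqref{eq:minmax} gives \eqref{eq:main} with $A(n) = 2^n a_n / b_{n-1}$ and $B(n) = 4(2a_{n-1})^{1/(n-1)} A(n)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
A Gaussian linear map $\R^m \to \R^q$ typically distorts any given vector, and any given $q$-plane, by an amount that does not depend on $m$. This is all that we need.

\begin{proof}
We may take $x=0$. Let $G$ be a $q \times m$ matrix with independent standard Gaussian entries. For $y \in N$, let $J(y)$ be the absolute value of the determinant of $G$ restricted to $T_yN$, and set $\rho = 2\sqrt{q} \, r$.

Almost surely $G$ has rank $q$. By Sard's theorem, for almost every $z \in \R^q$ the $(m-q)$-plane $G^{-1}(z)$ then misses $\partial N$ and is transverse to $N$, so it contains at most $i(N)$ points of $N$. The area formula gives
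\begin{equation}\label{eq:area}
\int_N J(y) \, \mathbf{1}_{\{\vert Gy \vert < \rho\}} \, d\V_N(y) \leq i(N) \, \omega_q \, \rho^q.
\end{equation}

Fix $y \in N \cap B(0,r)$. By rotation invariance, $J(y)$ is distributed as the absolute value of the determinant of a $q \times q$ standard Gaussian matrix. So $J(y) \geq \delta_q$ with probability at least $\frac12$, for some $\delta_q>0$ depending only on $q$. Since $\E \vert Gy \vert^2 = q \vert y \vert^2 \leq \rho^2/4$, Markov's inequality shows that $\vert Gy \vert \geq \rho$ with probability at most $\frac14$. Hence the integrand in \eqref{eq:area} has expectation at least $\delta_q/4$ at $y$. Taking expectations in \eqref{eq:area} proves the proposition with $a_q = 4 \omega_q (2\sqrt{q})^q/\delta_q$.
\end{proof}

\begin{rem}
Proposition 2.1 of \cite{CDES} (we refer to the arXiv version) states this estimate with $a_q = \vert \Sp^q \vert/2$, using orthogonal projections. The computation there treats the projection of $\Sp^q \subset \R^m$ onto a $q$-plane as a unit ball, whereas for $m \geq q+2$ it is in general a smaller ellipsoid. The mean Jacobian of an orthogonal projection in fact depends on $m$; for $q=1$ it is at most $m^{-1/2}$. The Gaussian argument avoids this issue and confirms that the constants in Theorem \ref{thm:main} can be taken independent of $m$.
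\end{rem}

\subsection{Proof of Proposition \ref{prop:lower}}
The idea is that $\vert \Sigma \cap B(x,2r) \vert^2$ is the measure of a set of pairs of points, and we can produce many such pairs by sliding two points along a geodesic that starts in $B(x,r)$. We first estimate the contribution of one geodesic.

\begin{lemma}\label{lem:geodesic}
For every unit vector $v$ and every $0 < r \leq r_0$,
\begin{equation*}
\frac{2}{r^2} \iint_{0<s<t<r} D(\phi_s v, t-s) \, ds \, dt \geq \left(\frac{2r}{\pi^2}\right)^q.
\end{equation*}
\end{lemma}

\begin{proof}
Write $A = A_v$ and $f = (\det A)^{1/q}$. The matrix $A^T A' - (A')^T A$ has zero derivative and vanishes at $0$, so $A'A^{-1}$ is symmetric on $(0,r)$. For $s,t \in (0,r)$, set
\begin{equation}\label{eq:jacobi}
Y(t) = A(t) \left(\int_s^t (A^T A)^{-1} \, d\tau\right) A(s)^T.
\end{equation}
Then $Y(s) = 0$, $Y'(s) = I$ and
\begin{equation*}
Y'' + KY = \left(A'A^{-1} - (A'A^{-1})^T\right) (A^T)^{-1} A(s)^T = 0.
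\end{equation*}
Hence $\det Y(t) = D(\phi_s v, t-s)$, and \eqref{eq:minkowski} gives, for $s<t$,
\begin{equation*}
D(\phi_s v, t-s)^{1/q} \geq f(s) f(t) \int_s^t \frac{d\tau}{f(\tau)^2}.
\end{equation*}

Let $F(\tau) = \int_0^\tau f$ and $L = F(r)$. The function $\psi = f/\sqrt{F(L-F)}$ has integral $\int_0^L dz/\sqrt{z(L-z)} = \pi$ over $(0,r)$. Integrating first in $s$ and $t$, and then applying Jensen's inequality to $\psi^{-2}$, we obtain
\begin{equation*}
\iint_{0<s<t<r} D(\phi_s v, t-s)^{1/q} \, ds \, dt \geq \int_0^r \frac{F(L-F)}{f^2} \, d\tau = \int_0^r \frac{d\tau}{\psi^2} \geq \frac{r^3}{\pi^2}.
\end{equation*}
So the mean of $D^{1/q}$ over the triangle is at least $2r/\pi^2$. By Jensen's inequality again, the mean of $D$ is at least $(2r/\pi^2)^q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $V(r) = \vert \Sigma \cap B(x,r) \vert$, and let $U_r$ be the set of unit tangent vectors to $\Sigma$ based in $B(x,r)$. Its Liouville measure is $\vert \Sp^{q-1} \vert V(r)$.

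Let $r \leq r_0$. We bound $V(2r)$ from below using polar coordinates $(h,w)$, $0<h<r$, about a point $y \in \Sigma \cap B(x,2r)$, and then integrate over $y$. As $1/h \geq 1/r$, this gives
\begin{equation*}
V(2r)^2 \geq \frac{1}{r} \int_{U_{2r}} \int_0^r \mathbf{1}_{B(x,2r)}(\gamma_w(h)) \, D(w,h) \, dh \, dw.
\end{equation*}
Fix $s \in (0,r)$. If $v \in U_r$, then $\gamma_v([0,r]) \subset B(x,2r)$. So we may restrict the integral to $w = \phi_s v$ and $h = t-s$, with $v \in U_r$ and $s<t<r$, where the indicator function equals $1$. By Liouville's theorem,
\begin{equation*}
V(2r)^2 \geq \frac{1}{r} \int_{U_r} \int_s^r D(\phi_s v, t-s) \, dt \, dv.
\end{equation*}
Averaging over $s \in (0,r)$ and applying Lemma \ref{lem:geodesic}, we arrive at the inequality announced in \eqref{eq:idea}:
\begin{equation*}
V(2r)^2 \geq \frac{\vert \Sp^{q-1} \vert}{2} \left(\frac{2r}{\pi^2}\right)^q V(r).
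\end{equation*}

In terms of $\theta(r) = V(r)/r^q$, this reads $\theta(2r)^2 \geq b_q \, \theta(r)$. Let $\theta_*$ be the infimum of $\theta$ on $(0,r_0]$. It is positive, because $V$ is non-decreasing and $\theta(r) \to \omega_q$ as $r \to 0$. For every $r \leq r_0$, we have $\theta(r)^2 \geq b_q \, \theta(r/2) \geq b_q \, \theta_*$. Hence $\theta_*^2 \geq b_q \, \theta_*$, that is, $\theta_* \geq b_q$.
\end{proof}

\end{document}
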